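\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\G}{\Gamma}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\title{The Gorenstein property for higher cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
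For each $m\geq 2$, we determine the acyclic quivers $Q$ such that every $m$-cluster-tilted algebra of type $Q$ is Gorenstein. In particular, we answer a question of Garcia Elsener in the negative. Counterexamples exist in Dynkin type $D_{m+3}$, and in every connected wild type with at least $m+2$ vertices.
\end{abstract}

\maketitle

\section*{Introduction}

A cluster-tilted algebra is the endomorphism algebra of a tilting object in the cluster category of an acyclic quiver \cite{bmrrt}. Such an algebra usually has infinite global dimension, but Keller and Reiten \cite{kr1} proved that it is Gorenstein, that is, it has finite injective dimension on both sides as a module over itself. Much of the homological theory of these algebras rests on this fact.

Replacing the cluster category by the $m$-cluster category \cite{k1,t}, one obtains the {\em $m$-cluster-tilted algebras}. For $m\geq 2$ the Gorenstein property no longer follows from Calabi-Yau duality alone. This is shown by an example of Iyama \cite[Section 5.3]{kr1}, and by Ladkani's theorem \cite{l} that every finite dimensional algebra is the endomorphism algebra of a cluster-tilting object in some $(m+1)$-Calabi-Yau category. The property does hold if suitable negative extensions of the tilting object vanish \cite{kr2,be}. It also holds for all $m$-cluster-tilted algebras of type $A$ or $\widetilde A$, since these are gentle \cite{mu,gu,gr,ge1}. Garcia Elsener asked in \cite[Question 4.9]{ge2} whether every $m$-cluster-tilted algebra is Gorenstein.

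Our purpose is to answer this question for each quiver and each $m\geq 2$. Apart from types $A$ and $\widetilde A$, the answer is positive only if the quiver is too small for an oriented cycle to occur in any of its $m$-cluster-tilted algebras. We show that a connected quiver is too small in this sense exactly when it has at most $m+1$ vertices, or is of Dynkin or Euclidean type and has $m+2$ vertices.

We work with the Gabriel quiver together with arrows of higher degree. This is the information recorded by the coloured quivers of Buan and Thomas \cite{bt}. As in King and Qiu \cite{kq}, we view it as the Ext-quiver of the simple modules in an $(m+2)$-Calabi-Yau category. The degrees bound the length of an oriented cycle from below. Products of arrows allow us to recognize simple modules which reappear among their own syzygies, without computing the whole algebra.

Section 1 fixes notation, and the main theorem is stated in section 2. In section 3 we describe the Ext-quiver. Section 4 treats oriented cycles, and section 5 gives a criterion for the Gorenstein property to fail. Some facts about wild quivers are collected in section 6, and the proof is completed in section 7. Section 8 contains two explicit families of counterexamples.

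\section{Tilting objects and simple-minded collections}

Let $K$ be an algebraically closed field and put $D=\Hom_K(-,K)$. Throughout, $m\geq 2$ is an integer and $Q$ is a finite connected acyclic quiver with $n$ vertices. We put $H=KQ$ and $\D=D^b(\mod H)$. We write $\Hom^k(X,Y)$ for $\Hom(X,Y[k])$, and $\Hom^*$ for the sum over all $k$. The Serre functor of $\D$ is $\nu=\tau[1]$.

Modules are right modules. For a finite dimensional algebra with simple modules $S_i$, the quiver has $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$, and the projective cover $P_i$ of $S_i$ is spanned by the paths starting at $i$.

Let $F=\tau^{-1}[m]=\nu^{-1}[m+1]$. The $m$-cluster category is $\C=\D/F$. It is Hom-finite and triangulated \cite{k1}. A basic object $T$ of $\C$ is a {\em tilting object} if it has $n$ indecomposable summands and $\Hom^k_\C(T,T)=0$ for $1\leq k\leq m$; see \cite{w,zz} for the equivalence with the other usual definitions. We then call $\End_\C(T)$ an $m$-cluster-tilted algebra of type $Q$. This class of algebras depends only on $\D$.

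An object $Y$ of $\D$ is {\em exceptional} if $\Hom^*(Y,Y)=K$. A sequence $Y_0,\dots,Y_s$ of such objects is an {\em exceptional sequence} if $\Hom^*(Y_b,Y_a)=0$ for $a<b$. In this case $\thick(Y_0,\dots,Y_s)$ is the bounded derived category of a hereditary algebra, by the theory of perpendicular categories \cite{gl2}. We say that it is {\em of Dynkin type} if this algebra is representation-finite.

An object $T$ of $\D$ is {\em silting} if $\thick(T)=\D$ and $\Hom^k(T,T)=0$ for $k>0$. Objects $X_1,\dots,X_n$ form a {\em simple-minded collection} if they generate $\D$ as a thick subcategory, $\Hom^k(X_i,X_j)=0$ for $k<0$, and $\dim\Hom(X_i,X_j)=\delta_{ij}$. In the following theorem, (a) is from \cite{ky}, while (b) and (c) can be found in \cite{brt}.

\begin{thm}\label{t:silting}
\begin{itemize}
\item[(a)] Basic silting objects $T=\bigoplus T_i$ correspond bijectively to simple-minded collections $(X_i)$, in such a way that $\Hom^k(T_i,X_j)$ is $K$ for $i=j$ and $k=0$, and is zero otherwise. The extension closure $\U$ of the objects $X_j[k]$ with $k\geq0$ satisfies
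\begin{align*}
\U&=\{U\mid \Hom^k(T,U)=0 \text{ for } k>0\}\\
&=\{U\mid \Hom^k(U,X_j)=0\text{ for all $j$ and all }k<0\}.
\end{align*}
\item[(b)] The indecomposable summands of a basic silting object can be ordered into an exceptional sequence.
\item[(c)] Every tilting object of $\C$ is the image of a silting object whose indecomposable summands have the form $M[d]$, where $M$ is a module, $0\leq d\leq m$, and $M$ is projective if $d=m$.
\end{itemize}
\end{thm}

\begin{lemma}\label{l:degrees}
Let $T$ be a silting object as in Theorem \ref{t:silting}(c). Then the corresponding $X_i$ can be ordered into an exceptional sequence, and $X_i=M_i[d_i]$ with $M_i$ a module and $0\leq d_i\leq m$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_n$ be an exceptional ordering. Then $X_i$ lies in $\thick(T_1,\dots,T_i)$, so $\Hom^*(X_i,X_j)=0$ for $i<j$. The cone of the non-zero map $T_i\to X_i$ lies in $\thick(T_1,\dots,T_{i-1})$, so $\Hom^*(X_i,X_i)\simeq\Hom^*(T_i,X_i)=K$.

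Write $X_i=M_i[d_i]$. Since $\Hom(T_i,X_i)\neq0$, we have $d_i\geq 0$. The first description of $\U$ shows that $H[m]\in\U$, and the second then gives $d_i\leq m$.
\end{proof}

\section{The Gorenstein property}

Here type $\widetilde A$ means any acyclic orientation of a cycle, including the Kronecker quiver. We will prove the following.

\begin{thm}\label{t:main}
Let $m\geq2$, and let $Q$ be a connected acyclic quiver with $n$ vertices. Every $m$-cluster-tilted algebra of type $Q$ is Gorenstein if and only if at least one of the following holds.
\begin{itemize}
\item[(i)] $Q$ is of type $A$ or $\widetilde A$.
\item[(ii)] $n\leq m+1$.
\item[(iii)] $n=m+2$, and $Q$ is of type $D$, $E$, $\widetilde D$ or $\widetilde E$.
\end{itemize}
In cases (ii) and (iii), all these algebras have acyclic quivers, and hence finite global dimension.
\end{thm}

The sufficiency of (i) is known; see \cite[Theorem 2]{ge1}. Note that the theorem of Keller and Reiten extends to all $m$ at once only in types $A$, $\widetilde A$ and $D_4$, and for quivers with at most three vertices.

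\bigskip
{\bf Example: $D_5$, $m=2$}

Consider the quiver
$$
\xymatrix{
0\ar[r] & 1\ar[d]\ar[r] & w\\
3\ar[u] & 2\ar[l] &
}
$$
with all paths of length two as relations. We will see in section \ref{s:examples} that this algebra is $2$-cluster-tilted of type $D_5$. The injective envelope of $S_w$ is $P_1/S_2$, and $S_2$ is a direct summand of $\Omega^4S_2$. So there is an injective module of infinite projective dimension.

\section{The Ext-quiver}

We call a simple-minded collection {\em $m$-bounded} if $\Hom^k(X_i,X_j)=0$ for all $i,j$ and all $k\geq m+2$. The collections in Lemma \ref{l:degrees} are $m$-bounded. The next statement is a standard consequence of Keller's work on Calabi-Yau completions \cite{k2}. We give the argument, since we need this precise form.

\begin{proposition}\label{p:cy}
Let $(X_i)$ be an $m$-bounded simple-minded collection, with corresponding silting object $T$. Then $T$ is a tilting object in $\C$. Let $\G=\End_\C(T)$, with simple modules $S_i$. There is a Hom-finite $(m+2)$-Calabi-Yau triangulated category $\E$, together with triangle functors
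$$\D\xrightarrow{\ \iota\ }\E\xleftarrow{\ \rho\ }D^b(\mod\G),$$
having the following properties.
\begin{itemize}
\item[(a)] The functor $\iota$ is faithful, and $\iota X_i\simeq\rho S_i$.
\item[(b)] The spaces $E^k(i,j)=\Hom^k_\E(\rho S_i,\rho S_j)$ satisfy
$$E^k(i,j)\simeq\Hom^k(X_i,X_j)\oplus D\Hom^{m+2-k}(X_j,X_i).$$
\item[(c)] The functor $\rho$ induces isomorphisms $\Ext^1_\G(S_i,S_j)\to E^1(i,j)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k<0$, Serre duality gives $\Hom^k(FX_i,X_j)\simeq D\Hom^{m+1-k}(X_j,X_i)=0$. Hence $F\U\subseteq\U$, and so $\Hom^k(T,F^rT)=0$ for $r\geq0$ and $k>0$. It follows that, for $r<0$ and $k\leq m$,
$$\Hom^k(T,F^rT)\simeq D\Hom^{m+1-k}(T,F^{-r-1}T)=0.$$
Thus $\Hom_\C^k(T,T)=0$ for $1\leq k\leq m$, and $\G=\bigoplus_{r\geq0}\Hom(T,F^rT)$. This is a finite dimensional graded algebra with $\End_\D(T)$ in degree zero, so it is basic with $n$ simple modules. Therefore $T$ is a tilting object in $\C$.

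Let $B$ be the derived endomorphism algebra of $T$. It is derived Morita equivalent to $H$, so it is homologically smooth, and $\D$ is the derived category of dg $B$-modules with finite dimensional total cohomology. Let $\Pi$ be the $(m+2)$-Calabi-Yau completion of $B$. This is the tensor algebra over $B$ of a cofibrant bimodule which induces the functor $F$. By the first paragraph, $H^k\Pi=0$ for $k>0$, and $H^0\Pi=\G$.

Let $\E$ be the derived category of dg $\Pi$-modules with finite dimensional total cohomology, and let $\iota$ be restriction along the projection $\Pi\to B$. By \cite[Section 4]{k2}, the category $\E$ is $(m+2)$-Calabi-Yau, and
$$\Hom^k_\E(\iota X,\iota Y)\simeq\Hom^k(X,Y)\oplus D\Hom^{m+2-k}(Y,X).$$
The composition $B\to\Pi\to B$ is the identity, so $\iota$ is faithful.

Finally, $\Pi$ is quasi-isomorphic to its truncation in non-positive degrees, which maps onto $\G$. Restriction along this map defines $\rho$. It identifies $\mod\G$ with the heart of the standard t-structure on $\E$, which gives (c). The cohomology of $\iota X_i$ is $S_i$, placed in degree zero, so $\iota X_i\simeq\rho S_i$.
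\end{proof}

In particular, the number of arrows from $i$ to $j$ in the quiver of $\G$ is
\begin{equation}\label{arrows}
\dim\Hom^1(X_i,X_j)+\dim\Hom^{m+1}(X_j,X_i).
\end{equation}
We call the arrows counted by the first term {\em forward}, and the others {\em backward}. Up to conventions, the numbers $\dim E^{c+1}(i,j)$ for $0\leq c\leq m$ count the arrows of colour $c$ in the coloured quiver of \cite{bt}; see \cite{kq}.

\section{Oriented cycles}\label{s:cycles}

In this section we prove that conditions (ii) and (iii) exclude oriented cycles.

\begin{lemma}\label{l:homchain}
Let $M_0,\dots,M_\ell$ be an exceptional sequence of modules such that $\Hom(M_{k-1},M_k)\neq0$ for $1\leq k\leq\ell$. Then $\Ext^1(M_0,M_\ell)=0$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. Choose non-zero maps $f_k\colon M_{k-1}\to M_k$. Since $\Ext^1(M_k,M_{k-1})=0$, each $f_k$ is injective or surjective by \cite[Lemma 4.1]{hr}. If $f_1$ is injective, then $\Ext^1(M_0,M_\ell)$ is a quotient of $\Ext^1(M_1,M_\ell)=0$. If $f_\ell$ is surjective, it is a quotient of $\Ext^1(M_0,M_{\ell-1})=0$. In the remaining case there is some $k$ with $f_k$ surjective and $f_{k+1}$ injective. Then $f_{k+1}f_k\neq0$, and we may omit $M_k$.
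\end{proof}

By a {\em chain} we mean an exceptional sequence $Y_0,\dots,Y_s$ in $\D$ such that $\Hom^k(Y_a,Y_b)=0$ for all $a,b$ and all $k\neq0$, and $\Hom(Y_{a-1},Y_a)\neq0$ for $1\leq a\leq s$. The chain is {\em closed} if in addition $\Hom(Y_0,Y_s)\neq0$.

The properties of coloured quivers in \cite{bt}, in particular Proposition 5.1 there, exclude oriented cycles of length at most three when $m\geq2$. We need the following stronger bound, which in type $A$ is visible in the polygon model \cite{mu}.

\begin{proposition}\label{p:girth}
Every oriented cycle in the quiver of an $m$-cluster-tilted algebra has length at least $m+2$. If $n=m+2$ and there is an oriented cycle, then $\D$ is generated by a closed chain.
\end{proposition}

\begin{proof}
Write $X_i=M_i[d_i]$ as in Lemma \ref{l:degrees}. For a forward arrow $i\to j$ there are two possibilities: either $d_j=d_i-1$ and $\Hom(M_i,M_j)\neq0$, or $d_j=d_i$ and $\Ext^1(M_i,M_j)\neq0$. For a backward arrow $i\to j$ we must have $d_i=0$, $d_j=m$ and $\Ext^1(M_j,M_i)\neq0$.

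Forward arrows respect the exceptional ordering of the $X_i$. Hence an oriented cycle contains $b\geq1$ backward arrows, and its length is at least $b(m+1)$. Suppose that the length is at most $m+2$. Then $b=1$. Label the vertices of the cycle so that its forward arrows are $0\to1\to\cdots\to\ell$. Then $M_0,\dots,M_\ell$ is an exceptional sequence with $\Ext^1(M_0,M_\ell)\neq0$. Exactly $m$ of the forward arrows are of the first kind, and by Lemma \ref{l:homchain} at least one is of the second kind. So $\ell=m+1$, which proves the first claim.

Suppose now that $n=m+2$. A shortest oriented cycle then has length $m+2$, and passes through all vertices. In the notation above, let $s\to s+1$ be its unique forward arrow of the second kind. Put $Y_a=M_a$ for $a\leq s$, and $Y_a=M_a[1]$ for $a>s$. If $a<b\leq s$ or $s<a<b$, then $\Ext^1(M_a,M_b)=0$ by Lemma \ref{l:homchain}. If $a\leq s<b$, then $\Hom(M_a,M_b)=0$, since otherwise the same lemma would apply to $M_0,\dots,M_a,M_b,\dots,M_{m+1}$. Hence $Y_0,\dots,Y_{m+1}$ is a closed chain, and it generates $\D$.
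\end{proof}

To exclude closed chains we use Hochschild cohomology, which is a derived invariant. For a connected acyclic quiver $\Delta$, Happel's formula \cite{h} reads
\begin{equation}\label{happel}
\dim\HH^1(K\Delta)=1-|\Delta_0|+\sum_{\alpha\in\Delta_1}\#\{\text{paths parallel to }\alpha\}.
\end{equation}
This is $0$ for a tree, and $1$ in type $\widetilde A_{p,q}$ with $p,q\geq2$. Note that the direct sum of a chain is a tilting complex in the subcategory which it generates.

\begin{lemma}\label{l:bypass}
Let $Y_0,\dots,Y_s$ be a chain, and let $A=\End(\bigoplus Y_a)$. Assume that $\thick(Y_0,\dots,Y_{s-1})$ and $\thick(Y_1,\dots,Y_s)$ are of Dynkin type.
\begin{itemize}
\item[(a)] If $\HH^1(A)=0$, then the quiver of $A$ is a linearly oriented $A_{s+1}$.
\item[(b)] If $\dim\HH^1(A)\leq1$, then $A$ is representation-finite.
\end{itemize}
\end{lemma}

\begin{proof}
All arrows in the quiver of $A$ point in the same direction with respect to the ordering $0,\dots,s$, and consecutive vertices are joined by an arrow. Choose one arrow for each consecutive pair, and call the remaining arrows extra. If there are no extra arrows, both conclusions hold.

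Otherwise, let $\alpha$ be an extra arrow joining $a<b$, with $b-a$ minimal. The quiver of $A'=\End(Y_a\oplus\dots\oplus Y_b)$ consists of a path, together with extra arrows joining its two ends. Thus $\alpha$ occurs in no path of length two in this quiver. So for each $z\in\Hom(Y_a,Y_b)$ there is a derivation of $A'$ which sends $\alpha$ to $z$, and kills the vertex idempotents and the other arrows. An inner derivation which kills the idempotents and the chosen arrows is zero. Therefore
$$\dim\HH^1(A')\geq\dim\Hom(Y_a,Y_b)\geq1.$$
By \eqref{happel}, the category $\thick(Y_a,\dots,Y_b)$ is not of Dynkin type. Hence $A'=A$, and (a) follows.

If $\dim\HH^1(A)=1$, then $\alpha$ spans $\Hom(Y_0,Y_s)$. So $\alpha$ is the only extra arrow, and the product of the chosen arrows is zero. Then $A$ is a string algebra without bands, and is representation-finite by \cite{bur}.
\end{proof}

\begin{proposition}\label{p:tame}
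If $Q$ is of type $D$, $E$, $\widetilde D$ or $\widetilde E$, then $\D$ is not generated by a closed chain.
\end{proposition}

\begin{proof}
Suppose that $Y_0,\dots,Y_{n-1}$ is such a chain. The left and right perpendicular categories of a transjective indecomposable object are of Dynkin type, since they are obtained by deleting a vertex from some orientation of $Q$.

Assume first that $Y_0$ and $Y_{n-1}$ are both transjective, which is automatic in the Dynkin case. Since $Q$ is a tree, Lemma \ref{l:bypass}(a) applies to $A=\End(\bigoplus Y_a)$. As the chain is closed, the longest path in $A$ is non-zero. So $A$ is hereditary of type $A_n$, a contradiction.

Assume now that $Q$ is Euclidean, and that $Y_0$ or $Y_{n-1}$ is a shift of a regular module. Let $\RR$ be the family of tubes in $\mod H$, and let $\PP$ be the transjective component containing $H$. A non-zero map between indecomposable objects moves zero, one or two steps to the right in the sequence
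$$\dots,\ \RR[-1],\ \PP,\ \RR,\ \PP[1],\ \dots$$
Since the chain is closed, after a shift it is contained in $\RR[-1]\cup\PP\cup\RR$. Its members in $\PP$ form an interval $Y_c,\dots,Y_d$, which is non-empty because regular modules do not generate $\D$. Different tubes are orthogonal for $\Hom^*$. So the $Y_a$ with $a<c$ lie in one tube, and so do the $Y_a$ with $a>d$. If both sets are non-empty, the two tubes agree up to shift, because $\Hom(Y_0,Y_{n-1})\neq0$.

It follows that $\A=\thick(Y_c,\dots,Y_d)$ contains all the tubes of $\RR$, except possibly one. In particular it contains at least two of the three non-homogeneous tubes. The algebra $A=\End(Y_c\oplus\dots\oplus Y_d)$ is connected, so $\A$ is the derived category of a Euclidean quiver, and this quiver is not of type $\widetilde A_{p,1}$. By \eqref{happel} we have $\dim\HH^1(A)\leq1$. Since $Y_c$ and $Y_d$ are transjective, Lemma \ref{l:bypass}(b) shows that $A$ is representation-finite.

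On the other hand, $\Hom^k(\PP,\RR)=0$ for $k\neq0$. So the infinitely many indecomposable objects of $\RR\cap\A$ correspond to $A$-modules, a contradiction.
\end{proof}

\section{Layered families}\label{s:layers}

We now turn to the construction of algebras which are not Gorenstein. Let $\G$ be a basic finite dimensional algebra with radical $J$. Following \cite{mv}, we use the word {\em node} for a vertex $x$ with $Je_xJ=0$; here we also allow sinks and sources.

\begin{lemma}\label{l:node}
Let $x$ be a node with $\Ext^k_\G(S_x,S_x)\neq0$ for some $k\geq1$. If $\rad P_x$ is decomposable, then $\G$ is not Gorenstein.
\end{lemma}

\begin{proof}
The module $\Omega^kS_x$ has $S_x$ in its top. It is contained in the radical of a projective module, so $(\Omega^kS_x)e_x$ is annihilated by $J$. Hence $S_x$ is a direct summand of $\Omega^kS_x$, and therefore of $\Omega^{kr}S_x$ for all $r\geq1$.

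If $\G$ were Gorenstein, then taking $r$ large would give $\Ext^1_\G(S_x,\G)=0$. A non-trivial idempotent endomorphism of $\rad P_x$ would then extend to $P_x$. This is impossible, since every endomorphism of $P_x$ is invertible or nilpotent.
\end{proof}

A {\em layered family} is a set $\Y=\Y_0\sqcup\dots\sqcup\Y_{m+1}$ of $n$ exceptional objects which generate $\D$ and satisfy the following condition: if $U\in\Y_a$ and $V\in\Y_b$ are distinct and $\Hom^k(U,V)\neq0$, then either $a<b$ and $k=0$, or $a=b$ and $k=1$.

For such a family, the objects $X_U=U[-a]$, where $U\in\Y_a$, form an $m$-bounded simple-minded collection. We write $\G(\Y)$ for the $m$-cluster-tilted algebra given by Proposition \ref{p:cy}, and we identify its vertices with $\Y$. By \eqref{arrows}, the number of arrows from $U$ to $V$ is
$$
\begin{cases}
\dim\Hom^1(U,V)&\text{if $U$ and $V$ lie in the same layer,}\\
\dim\Hom(U,V)&\text{if $U\in\Y_a$ and $V\in\Y_{a+1}$, with $0\leq a\leq m$,}\\
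\dim\Hom(V,U)&\text{if $U\in\Y_{m+1}$ and $V\in\Y_0$,}
\end{cases}
$$
and there are no other arrows. From now on we index the layers modulo $m+2$. Each arrow then either stays in its layer or goes to the next one.

We say that the layer $\Y_a$ is {\em free} if there are no arrows inside it, and the composition map
\begin{equation}\label{free}
\bigoplus_{V\in\Y_a}E^1(V,W)\otimes E^1(U,V)\longrightarrow E^2(U,W)
\end{equation}
is injective for all $U\in\Y_{a-1}$ and $W\in\Y_{a+1}$. For $1\leq a\leq m$, it is enough by Proposition \ref{p:cy} to check injectivity of
\begin{equation}\label{free2}
\bigoplus_{V\in\Y_a}\Hom(V,W)\otimes\Hom(U,V)\longrightarrow\Hom(U,W).
\end{equation}

\begin{lemma}\label{l:free}
Every vertex in a free layer is a node of $\G(\Y)$.
\end{lemma}

\begin{proof}
Let $\Y_a$ be free, and let $e$ be the sum of its idempotents. Let $U\in\Y_{a-1}$ and $W\in\Y_{a+1}$. Every path from $U$ to $W$ has an inner vertex in $\Y_a$. The map \eqref{free} factors through the Yoneda product with values in $\Ext^2_\G(S_U,S_W)$, so this product is injective. The Yoneda product is dual to the map which sends a minimal relation to its quadratic part, so its kernel is dual to $e_U(J^2/J^3)e_W$. Thus each path of length two from $U$ to $W$ is equal in $\G(\Y)$ to a linear combination of longer paths from $U$ to $W$.

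As $U$ and $W$ vary, these paths of length two generate the ideal $N=JeJ$, while the longer paths lie in $JN+NJ$. Hence $N=JN+NJ$. Since $J$ is nilpotent, $N=0$.
\end{proof}

\begin{lemma}\label{l:return}
Let $V_0\to V_1\to\cdots\to V_{m+1}$ be maps with non-zero composition, where $V_a\in\Y_a$. Then $\Ext^{m+2}_{\G(\Y)}(S_{V_a},S_{V_a})\neq0$ for each $a$.
\end{lemma}

\begin{proof}
Applying $\iota$ gives elements $u_a\in E^1(V_a,V_{a+1})$ for $0\leq a\leq m$. Since $\iota$ is faithful, $u_m\cdots u_0$ is non-zero in $E^{m+1}(V_0,V_{m+1})$. By the Calabi-Yau property, there is some $u_{m+1}\in E^1(V_{m+1},V_0)$ such that the Serre trace of $u_{m+1}u_m\cdots u_0$ is non-zero. By naturality of Serre duality, every cyclic permutation of this product is non-zero as well. Each $u_a$ comes from a class in $\Ext^1_{\G(\Y)}$, by Proposition \ref{p:cy}(c). The corresponding Yoneda products have non-zero images under $\rho$.
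\end{proof}

\begin{proposition}\label{p:criterion}
Let $\Y$ be a layered family, and let $V_0\to\cdots\to V_{m+1}$ be as in Lemma \ref{l:return}. Suppose that, for some $a$, the layers $\Y_a$ and $\Y_{a+1}$ are free and at least two arrows start at $V_a$. Then $\G(\Y)$ is not Gorenstein.
\end{proposition}

\begin{proof}
Put $x=V_a$. By Lemma \ref{l:free}, the vertex $x$ is a node, and so are the targets of the arrows starting at $x$. Hence $\rad P_x$ is semisimple of length at least two. Now apply Lemmas \ref{l:return} and \ref{l:node}.
\end{proof}

\section{Further background on wild quivers}

In this section $Q$ is wild and $n\geq4$. For an exceptional object $Y$, we put ${}^\perp Y=\{U\in\D\mid\Hom^*(U,Y)=0\}$. A quiver is {\em abundant} if any two distinct vertices are joined by at least two arrows.

\begin{lemma}\label{l:abundant}
There are an exceptional object $Y$ in $\D$ and an abundant acyclic quiver $\Delta$ with $n-1$ vertices such that ${}^\perp Y\simeq D^b(\mod K\Delta)$.
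\end{lemma}

\begin{proof}
A connected wild acyclic quiver with at least three vertices has an infinite mutation class \cite{br}. By \cite[Theorem 3.2]{wa}, a connected quiver with infinite mutation class is mutation equivalent to a fork. All we use about a fork is that deleting one particular vertex, its point of return, leaves an abundant acyclic quiver $\Delta$.

By \cite{bmr}, each quiver in the mutation class of $Q$ is the quiver of a cluster-tilted algebra of type $Q$. Moreover, deleting a vertex gives the quiver of a cluster-tilted algebra of type $Q'$, where $D^b(\mod KQ')$ is the perpendicular category of the corresponding summand. Thus $\Delta$ is mutation equivalent to such a $Q'$. Mutation equivalent acyclic quivers are related by reflections at sinks and sources \cite{ck}, so $K\Delta$ and $KQ'$ are derived equivalent. Finally, the right perpendicular category of an exceptional object $Y'$ is ${}^\perp(\tau Y')$, so the choice of side does not matter.
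\end{proof}

\begin{lemma}\label{l:twist}
Let $Y$ and $\Delta$ be as above, and let $Z$ be a $K\Delta$-module without non-zero preinjective summands. After shifting $Y$ and changing the equivalence, there is a $K\Delta$-module $R$ such that
\begin{itemize}
\item[(a)] $\Hom^k(Y,U)\simeq\Ext^{k+1}(R,U)$ for all $k$, naturally in $U\in\mod K\Delta$;
\item[(b)] $\Hom(R,Z)=0$;
\item[(c)] $\Ext^1(R,P)\neq0$ for every non-zero projective $K\Delta$-module $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\A={}^\perp Y$, and consider the Auslander-Reiten triangle $Y\to Y'\to\tau^{-1}Y\to Y[1]$. The last map spans $\Hom^*(\tau^{-1}Y,Y)$, so $Y'$ lies in $\A$. Also $Y'\neq0$. By Serre duality $\Hom^*(\tau^{-1}Y,\A)=0$, so $\Hom^*(Y,-)\simeq\Hom^*(Y',-)$ on $\A$.

We claim that all indecomposable summands of $Y'$ lie in one Auslander-Reiten component of $\A$. If $Y$ is transjective, then after a derived equivalence it is the simple projective module at a sink $v$ of $Q$. In this case $\A$ is the derived category of $Q\setminus\{v\}$, and $Y'$ corresponds to a projective module. Since $\A$ is connected, the claim follows. If $Y$ is a shift of a regular module of quasi-length $\ell$, then $\A$ is the derived category of the product of a connected wild hereditary algebra and one of type $A_{\ell-1}$ \cite{s,ke}. Hence $\ell=1$, and $Y'$ is indecomposable.

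We may compose the equivalence with any power of the Auslander-Reiten translate $\tau_\Delta$ of $D^b(\mod K\Delta)$. By the claim, we can therefore arrange (a) with $R=\tau_\Delta^NR_0$, where $R_0$ is a fixed non-zero module which is either regular or preinjective, and $N\geq0$ is arbitrary.

The quiver $\Delta$ is connected and wild. So for $N\gg0$ the module $\tau_\Delta^NR_0$ is sincere, and it has no non-zero maps to a given module without preinjective summands. (When both modules are regular, the last statement is Kerner's lemma; see \cite{ke} for these facts.) This gives (b), and it gives (c) because $\Ext^1(R,P)\simeq D\Hom(P,\tau_\Delta R)$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

If (i) holds, the algebras are Gorenstein by \cite[Theorem 2]{ge1}. If (ii) or (iii) holds, their quivers are acyclic by Propositions \ref{p:girth} and \ref{p:tame}.

Assume that none of the three conditions holds. Then either $Q$ is wild and $n\geq m+2$, or $Q$ is of type $D$, $E$, $\widetilde D$ or $\widetilde E$ and $n\geq m+3$. In the latter case the underlying tree contains a path which has a branch vertex as an inner vertex. We can take this path to have $n-2$ vertices in types $\widetilde D$ and $\widetilde E_6$, and $n-1$ vertices in the other types. So it suffices to treat the following cases.
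\begin{itemize}
\item[I.] The underlying graph of $Q$ is a tree which contains a path $v_0,\dots,v_{m+1}$ such that some $v_a$ with $1\leq a\leq m$ has a further neighbour $w$.
\item[II.] $Q$ is of type $\widetilde D_{m+2}$, or $Q$ is of type $\widetilde E_6$ and $m=4$.
\item[III.] $Q$ is wild and $n\geq m+2$.
\end{itemize}
In each case we construct a layered family to which Proposition \ref{p:criterion} applies.

\bigskip
\noindent CASE I.
Since $m\geq2$, we may assume that $a\leq m-1$, by reversing the path if necessary. Choose a function $\lambda$ from the vertices of $Q$ to $\{0,\dots,m+1\}$ whose values at neighbours differ by exactly one, with $\lambda(v_b)=b$ for all $b$ and $\lambda(w)=a+1$. All orientations of a tree are derived equivalent, so we may assume that every arrow decreases $\lambda$.

Let $\Y_b$ consist of the indecomposable projective $H$-modules at the vertices $u$ with $\lambda(u)=b$. This is a layered family. Since $H$ has no relations, the maps \eqref{free2} are injective, so the layers $\Y_1,\dots,\Y_m$ are free. For the same reason, the chosen path gives maps $V_0\to\cdots\to V_{m+1}$ with non-zero composition. There are arrows from $V_a$ to the projective modules at $v_{a+1}$ and at $w$. So Proposition \ref{p:criterion} applies.

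\bigskip
\noindent CASE II.
By \cite{gl1}, the category $\D$ is the bounded derived category of a weighted projective line with weights $(p,q,2)$. Here $(p,q)=(m,2)$ in type $\widetilde D_{m+2}$, and $(p,q)=(3,3)$ in type $\widetilde E_6$. In both cases $p+q=m+2$. We use the standard notation, with $\vec c=p\vec x_1=q\vec x_2=2\vec x_3$. Define torsion sheaves
$$Z_k=\OO(\vec c)/\OO(\vec c-k\vec x_2)\quad(1\leq k\leq q-1),\qquad Z'=\OO(\vec c)/\OO(\vec c-\vec x_3).$$
Let $V_0\to\cdots\to V_{m+1}$ be the sequence
$$\OO\xrightarrow{x_1}\OO(\vec x_1)\xrightarrow{x_1}\cdots\xrightarrow{x_1}\OO(\vec c)\to Z_{q-1}\to\cdots\to Z_1,$$
in which the unlabelled maps are the projections. Its composition is non-zero, since $x_1$ is invertible away from the first weighted point. Let $\Y$ consist of the $V_b$, with $V_b$ in layer $b$, together with $Z'$ in layer $p+1$.

We check that $\Y$ is a layered family. The subcategory which it generates contains the canonical tilting bundle $\bigoplus_{0\leq\vec x\leq\vec c}\OO(\vec x)$, so it is $\D$. The presentations of $Z_k$ and $Z'$ by summands of this bundle show that $\Hom^*(Z_k,V_b)=0=\Hom^*(Z',V_b)$ for $b\leq p$. Also $\Ext^1$ from a line bundle to a torsion sheaf vanishes. The sheaves $Z_k$ and $Z'$ lie in tubes at different points. Finally, the $Z_k$ have the same top, and their lengths are smaller than the rank of their tube. So there are no extensions between them, and $\Hom(Z_k,Z_l)$ is $K$ for $l\leq k$ and zero otherwise.

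There are two arrows starting at $V_p=\OO(\vec c)$, with targets $Z_{q-1}$ and $Z'$. The layer $\Y_p$ is free by \eqref{free2}, since both projections remain non-zero when composed with $x_1$. It remains to show that $\Y_{p+1}$ is free. If $q=3$, the source of \eqref{free2} is one-dimensional, and its image contains the projection $\OO(\vec c)\to Z_1$.

Let $q=2$, so that $p+1=m+1$. The four spaces
$$E^1(\OO(\vec c),Z_1),\quad E^1(\OO(\vec c),Z'),\quad E^1(Z_1,\OO),\quad E^1(Z',\OO)$$
are one-dimensional, say with generators $u$, $u'$, $v$ and $v'$. We must show that $vu$ and $v'u'$ are linearly independent. Let $\varphi\in E^m(\OO,\OO(\vec c))$ be the image of $x_3^2$ under $\iota$. Then $u'\varphi=0$ and $u\varphi\neq0$. Since $v$ spans $E^1(Z_1,\OO)$, Serre duality gives $vu\varphi\neq0$. Symmetrically, the image $\varphi'$ of $x_2^2$ satisfies $vu\varphi'=0$ and $v'u'\varphi'\neq0$. This proves the independence, and Proposition \ref{p:criterion} applies with $a=p$.

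\bigskip
\noindent CASE III.
Choose $Y$ and $\Delta$ as in Lemma \ref{l:abundant}. Number the vertices of $\Delta$ by $1,\dots,n-1$ in such a way that there are at least two arrows $i\to j$ whenever $i>j$. Note that $n-1\geq m+1\geq3$. Let $V_i$ be the indecomposable projective $K\Delta$-module at $i$. For $j>m$, let $N_j$ be the projective module at $j$ for the full subquiver on $\{1,\dots,m,j\}$, regarded as a $K\Delta$-module. Thus $N_{m+1}=V_{m+1}$, and there are exact sequences
$$0\to\bigoplus_{\substack{j\to j'\\ j'>m}}V_{j'}\to V_j\to N_j\to0,$$
where the sum is taken over arrows. From these sequences we see that the $N_j$ are exceptional, that $\Hom(N_j,N_k)=0$ for $j\neq k$, and that $\Hom^*(N_j,V_i)=0$ for $i\leq m$. We also see that $V_1,\dots,V_m$ and the $N_j$ generate $D^b(\mod K\Delta)$.

Choose monomorphisms $V_1\to V_2\to\cdots\to V_{m+1}$, and let $C$ be the cokernel of their composition. There is also an exact sequence
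\begin{equation}\label{ev}
0\to\Hom(V_1,V_2)\otimes V_1\to V_2\to L\to0,
\end{equation}
where $L$ is the simple module at $2$. Let $Z$ be the direct sum of $C$, $L$, the $V_i$ and the $N_j$.

We claim that none of these indecomposable modules is preinjective. This is clear for the $V_i$. Since $\Delta$ is abundant, every two-dimensional indecomposable module has self-extensions, and hence is regular. The module $N_j$ maps onto such a module supported on $\{j,m\}$, and $C$ maps onto one supported on $\{m+1,m\}$, while $L$ embeds in one supported on $\{3,2\}$. There are no non-zero maps from preinjective modules to regular modules, so the claim follows.

Apply Lemma \ref{l:twist} to $Z$, and put
$$\Y_0=\{Y\},\qquad\Y_i=\{V_i\}\quad(1\leq i\leq m),\qquad\Y_{m+1}=\{N_j\mid j>m\}.$$
By parts (a) and (b) of that lemma, $\Hom^k(Y,Z)=0$ for $k\neq0$. Since $Y$ and ${}^\perp Y$ generate $\D$, it follows that $\Y$ is a layered family.

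By part (c) there is a non-zero map $Y\to V_1$. Its composition with $V_1\to V_{m+1}$ is non-zero, because $\Hom^{-1}(Y,C)=0$. Applying $\Hom(Y,-)$ to \eqref{ev}, and using $\Hom^{-1}(Y,L)=0$, we find that \eqref{free2} is injective for $a=1$. It is also injective for $a=2$, since each object of $\Y_3$ is a projective module for a full subquiver containing the vertices $1$ and $2$. So $\Y_1$ and $\Y_2$ are free. There are $\dim\Hom(V_1,V_2)\geq2$ arrows starting at $V_1$, and Proposition \ref{p:criterion} applies with $a=1$.

This completes the proof of Theorem \ref{t:main}.

\section{Examples with radical square zero}\label{s:examples}

Let $Q$ be of type $D_{m+3}$, and carry out Case I with $a=1$. The quiver of $\G(\Y)$ consists of an oriented cycle
$$0\to1\to\cdots\to m+1\to0$$
and one further arrow $1\to w$. We know that the layers $\Y_1,\dots,\Y_m$ are free. For $\Y_{m+1}$ and $\Y_0$, the only non-zero source in \eqref{free} is spanned by two consecutive arrows of the cycle. Their product in $\E$ is non-zero by the proof of Lemma \ref{l:return}. So all layers are free, and $\G(\Y)$ has radical square zero by Lemma \ref{l:free}. For $m=2$ this is the algebra in section 2.

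By Theorem \ref{t:main}, an $m$-cluster-tilted algebra which is not Gorenstein has at least $m+2$ simple modules. For an explicit example attaining this bound, let $Q$ be the linear quiver $m+1\to\cdots\to1\to0$ with the arrow $2\to1$ doubled, and let $\Y_b$ consist of the projective module at $b$. The quiver of $\G(\Y)$ is
$$0\to1\rightrightarrows2\to\cdots\to m+1\rightrightarrows0.$$
The layers $\Y_1,\dots,\Y_m$ are free as in Case I. Each of the two backward arrows is dual, under Serre duality, to one of the two paths of length $m+1$ in $Q$. Pairing with the subpaths of length $m$ shows that $\Y_{m+1}$ and $\Y_0$ are free as well. Hence this algebra also has radical square zero, and it is not Gorenstein by Proposition \ref{p:criterion}.

\begin{thebibliography}{BMRRT}

\bibitem[Be]{be} A. Beligiannis, \emph{Relative homology, higher cluster-tilting theory and categorified Auslander-Iyama correspondence}, J. Algebra 444 (2015).

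\bibitem[BMRRT]{bmrrt} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem[BMR]{bmr} A. B. Buan, R. Marsh, I. Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008).

\bibitem[BR]{br} A. B. Buan, I. Reiten, \emph{Acyclic quivers of finite mutation type}, Int. Math. Res. Not. (2006).

\bibitem[BRT]{brt} A. B. Buan, I. Reiten, H. Thomas, \emph{Three kinds of mutation}, J. Algebra 339 (2011).

\bibitem[BT]{bt} A. B. Buan, H. Thomas, \emph{Coloured quiver mutation for higher cluster categories}, Adv. Math. 222 (2009).

\bibitem[BuR]{bur} M. C. R. Butler, C. M. Ringel, \emph{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem[CK]{ck} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

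\bibitem[GE1]{ge1} A. Garcia Elsener, \emph{Gentle $m$-Calabi-Yau tilted algebras}, arXiv:1701.07968.

\bibitem[GE2]{ge2} A. Garcia Elsener, \emph{Monomial Gorenstein algebras and the stably Calabi-Yau property}, arXiv:1807.07018.

\bibitem[GL1]{gl1} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem[GL2]{gl2} W. Geigle, H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).

\bibitem[GR]{gr} C. Geiss, I. Reiten, \emph{Gentle algebras are Gorenstein}, Fields Inst. Commun. 45, Amer. Math. Soc., 2005.

\bibitem[Gu]{gu} V. Gubitosi, \emph{$m$-cluster tilted algebras of type $\widetilde A$}, Comm. Algebra 46 (2018).

\bibitem[H]{h} D. Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989.

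\bibitem[HR]{hr} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

\bibitem[K1]{k1} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).

\bibitem[K2]{k2} B. Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).

\bibitem[KR1]{kr1} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi-Yau}, Adv. Math. 211 (2007).

\bibitem[KR2]{kr2} B. Keller, I. Reiten, \emph{Acyclic Calabi-Yau categories}, Compos. Math. 144 (2008).

\bibitem[Ke]{ke} O. Kerner, \emph{Representations of wild quivers}, CMS Conf. Proc. 19, Amer. Math. Soc., 1996.

\bibitem[KQ]{kq} A. King, Y. Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math. 285 (2015).

\bibitem[KY]{ky} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).

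\bibitem[L]{l} S. Ladkani, \emph{Finite-dimensional algebras are $(m>2)$-Calabi-Yau tilted}, preprint, 2016.

\bibitem[MV]{mv} R. Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, Lecture Notes in Math. 832, Springer, 1980.

\bibitem[Mu]{mu} G. Murphy, \emph{Derived equivalence classification of $m$-cluster tilted algebras of type $A_n$}, J. Algebra 323 (2010).

\bibitem[S]{s} H. Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991).

\bibitem[T]{t} H. Thomas, \emph{Defining an $m$-cluster category}, J. Algebra 318 (2007).

\bibitem[Wa]{wa} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Dissertation, Technische Universit\"at Chemnitz, 2014.

\bibitem[Wr]{w} A. Wr\aa lsen, \emph{Rigid objects in higher cluster categories}, J. Algebra 321 (2009).

\bibitem[ZZ]{zz} Y. Zhou, B. Zhu, \emph{Cluster combinatorics of $d$-cluster categories}, J. Algebra 321 (2009).

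\end{thebibliography}

\end{document}
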